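# Partially Clandestine and Multi-Step Operations: Completeness, Small Models, and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naumov and Orejola axiomatized distributed knowledge together with a coalition's power to perform one operation unnoticed by all outsiders. They proposed two extensions: operations that a friendly coalition may notice, and operations of several steps. We give a complete axiomatization of a language containing both. It is strongly complete for the one-step fragment, whereas over clandestine games no finitary system is strongly complete for the full language. For finitely many agents we prove an exponential model property. With at least two agents, satisfiability is EXPTIME-complete. These last two results are new for the original logic as well.

## 1. Previous results and our contribution

Naumov and Orejola [1] proved soundness and strong completeness for a logic with distributed knowledge $K_C$ and a modality $\Box_C\varphi$: coalition $C$ knows a single operation that achieves $\varphi$ unnoticed by everyone outside $C$. To our knowledge, this is the best previous result on clandestine operations. Their canonical model is infinite, and they give no decision procedure. Their conclusion proposes studying

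1. a *partially clandestine* modality $\Box_C^F$, for operations unnoticed outside a friendly coalition $F$;
2. operations consisting of several consecutive clandestine actions.

Multi-step know-how has been studied without concealment. Fervari, Herzig, Li and Wang [2] proved completeness and decidability for one agent. Liu and Wang [3] proved strong completeness for coalitions with distributed knowledge, and Wang and de Haan [4] determined the model-checking complexity of that logic. These languages express neither concealment nor one-step ability.

We treat both proposed extensions in one system (Theorem 1). Since [1] describes them only informally, we must fix their semantics. We use the knowledge-based strategies of [2, 3], and allow intermediate constraints, as in [5], and nonterminating strategies. We do not treat linear plans or strategies that remember more than the indistinguishability relations record.

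The main difficulty is that concealment ties coalitions together. A step by one coalition must preserve everything the outsiders know, including how far they are from completing their own operations. We track these distances by counters in a finite game and show that the induction rules force the counters to be bounded. We then turn the counters into an actual model by additive secret sharing, which replaces the infinite tree of [1].

## 2. Definitions and main theorem

### Games

Fix a nonempty, possibly infinite, set $\mathcal A$ of agents. A coalition is a subset $C\subseteq\mathcal A$, and $\overline C=\mathcal A\setminus C$. Fix a monotone map $v:2^{\mathcal A}\to2^{\mathcal A}$. Informally, only agents in $v(E)$ can ever notice an operation of $E$.

A **$v$-game** consists of a set $\Omega$ of states, equivalence relations $\sim_a$ on $\Omega$ for $a\in\mathcal A$, a nonempty set $\Delta$ of operations, a valuation, and a relation $\xrightarrow{E,\delta}$ on $\Omega$ for each coalition $E$ and each $\delta\in\Delta$. Put $\sim_C=\bigcap_{a\in C}\sim_a$, so that $\sim_\varnothing$ is universal, and let $[w]_C$ be the $\sim_C$-class of $w$. We require:

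- for all $w,E,\delta$, there is an *outcome* $u$ with $w\xrightarrow{E,\delta}u$;
- $w\xrightarrow{E,\delta}u$ implies $w\sim_{\overline{v(E)}}u$.

For $v(E)=E$ these are exactly the **clandestine games** of [1]. For $v(E)=\mathcal A$ no concealment is assumed.

### Language and semantics

The language $\mathcal L$ is
$$\varphi::=p\mid\neg\varphi\mid\varphi\to\varphi\mid K_C\varphi\mid\Box_C^F\varphi\mid\mathsf U_C^F(\varphi,\varphi)\mid\mathsf W_C^F(\varphi,\varphi),$$
where $C,F$ are arbitrary coalitions. Let $\mathcal L_1$ be its fragment without $\mathsf U$ and $\mathsf W$. We write $\top$ for $p_0\to p_0$ and $\hat K_C$ for $\neg K_C\neg$.

A formula whose main connective is $K$, $\Box$, $\mathsf U$ or $\mathsf W$ is *modal*. Its **owner** $o(\cdot)$ is the lower index of that connective. An **eventuality** is a formula whose main connective is $\mathsf U$ or $\mathsf W$.

Write $[\![\varphi]\!]$ for the truth set of $\varphi$. The Boolean clauses are as usual, and $w\Vdash K_C\varphi$ iff $[w]_C\subseteq[\![\varphi]\!]$.

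A **$C$-move** is a pair $m=(E,\delta)$ with $\varnothing\ne E\subseteq C$. For $X\subseteq\Omega$, let $w\in\mathrm{Pre}_C^F(X)$ iff there is a $C$-move $m$ such that, for all $w',u$,
$$w\sim_Cw'\xrightarrow{m}u\quad\Longrightarrow\quad w'\sim_{\overline F}u\ \text{ and }\ [u]_C\subseteq X .$$
Set $[\![\Box_C^F\varphi]\!]=\mathrm{Pre}_C^F([\![\varphi]\!])$. On clandestine games, $\Box_C^C$ is the modality $\Box_C$ of [1].

A **$C$-strategy** $\sigma$ is a partial map from $\sim_C$-classes to $C$-moves. A class $Y$ is a *successor* of a class $X$ if $x\xrightarrow{\sigma(X)}y$ for some $x\in X$ and $y\in Y$. Given $F,\chi,\varphi$, call $\sigma$ **safe from $w$** if every class $X$ reachable from $[w]_C$ in zero or more steps satisfies the following:

- If $\sigma(X)$ is undefined, then $X\subseteq[\![\varphi]\!]$.
- If $\sigma(X)$ is defined, then $X\subseteq[\![\chi]\!]$, and $x\sim_{\overline F}y$ whenever $x\in X$ and $x\xrightarrow{\sigma(X)}y$.

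We put $w\Vdash\mathsf W_C^F(\chi,\varphi)$ iff some $C$-strategy is safe from $w$. We put $w\Vdash\mathsf U_C^F(\chi,\varphi)$ iff some $C$-strategy is safe from $w$ and has no infinite successor path from $[w]_C$.

Thus $\mathsf U_C^F(\chi,\varphi)$ says that $C$ knows how to reach $\varphi$, maintaining $\chi$, by finitely many steps unnoticed outside $F$. The operator $\mathsf W$ also lets the operation continue forever.

### Axioms

The system $\mathbf L_1$, in the language $\mathcal L_1$, has the propositional tautologies, the S5 axioms for each $K_C$, the axioms $K_C\varphi\to K_D\varphi$ for $C\subseteq D$, modus ponens, necessitation for each $K_C$, and:

- **(Int)** $\Box_C^F\varphi\to K_C\Box_C^F\varphi$.
- **(Del)** $K_DK_{\overline F}(K_C\varphi\to K_D\psi)\to(\Box_C^F\varphi\to\Box_D^G\psi)$, for $C\subseteq D$ and $F\subseteq G$.
- **(Vis)** $\Box_C^F\varphi\to\Box_C^{F\cap v(C)}\varphi$.
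- **(Act)** $\Box_C^{\mathcal A}\top$, for $C\neq\varnothing$.
- **(Out)** $\neg\Box_C^F\bot$.
- **(Emp)** $\neg\Box_\varnothing^F\varphi$.

For $F=C$ and $G=D$, the delegation axiom (Del) is the Coalition–Informant–Adversary axiom of [1], with informants $D\setminus C$ and adversaries $\overline D$.

For $e=\mathsf U_C^F(\chi,\varphi)$ or $e=\mathsf W_C^F(\chi,\varphi)$, put
$$f_e(\theta)=K_C\varphi\vee(K_C\chi\wedge\Box_C^F\theta).$$
The system $\mathbf L$ has all the above schemes and rules in the language $\mathcal L$, and:

- **(Fix)** $e\leftrightarrow f_e(e)$.
- **(Ind)** From $f_e(\theta)\to\theta$ infer $e\to\theta$, if $e$ is a $\mathsf U$-formula.
- **(Coind)** From $\theta\to f_e(\theta)$ infer $\theta\to e$, if $e$ is a $\mathsf W$-formula.

As in [1], $X\vdash\varphi$ means that $\varphi$ follows from $X$ and theorems by modus ponens.

**Theorem 1.** For every $\mathcal A$ and every monotone $v$, the following hold over $v$-games.

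**(a)** $\mathbf L_1$ is sound and strongly complete: for $X\cup\{\varphi\}\subseteq\mathcal L_1$, $X\vdash\varphi$ iff $\varphi$ holds at every state satisfying $X$.

**(b)** $\mathbf L$ is sound and complete: a formula of $\mathcal L$ is provable iff it is valid.

**(c)** If $\mathcal A$ is finite, every satisfiable formula with $n\geq2$ subformulas is satisfiable in a $v$-game with $2^{O(|\mathcal A|n^2\log n)}$ states and $|\mathcal A|+O(n)$ operations. For $\mathcal L_1$, $2^{O(|\mathcal A|n)}$ states suffice.

**(d)** For fixed finite $\mathcal A$, satisfiability for $\mathcal L$ is decidable in exponential time. If $|\mathcal A|\ge2$, it is EXPTIME-complete for each of $\mathcal L$, $\mathcal L_1$ and the language of [1].

Section 7 shows that, for clandestine games, (b) cannot be improved to strong completeness and (c) needs finitely many agents.

## 3. Soundness and syntactic tools

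For an eventuality $e$ with parameters $C,F,\chi,\varphi$, define the monotone map
$$\Phi_e(X)=[\![K_C\varphi]\!]\cup\big([\![K_C\chi]\!]\cap\mathrm{Pre}_C^F(X)\big).$$
Its values are unions of $\sim_C$-classes.

**Lemma 2.** $[\![e]\!]$ is the least fixed point of $\Phi_e$ if $e$ is a $\mathsf U$-formula, and the greatest if $e$ is a $\mathsf W$-formula.

*Proof.* Let $\sigma$ be safe from $w$. Each reachable class $X$ is contained in $\Phi_e(X^+)$, where $X^+$ is the union of its successors. So the union $Y$ of the reachable classes satisfies $Y\subseteq\Phi_e(Y)$ and lies in the greatest fixed point. If there is no infinite path, well-founded induction puts every reachable class in the least fixed point.

Conversely, let $Y$ be the greatest fixed point. On each class in $Y\setminus[\![K_C\varphi]\!]$, choose a move witnessing membership in $\mathrm{Pre}_C^F(Y)$. This strategy is safe from every state of $Y$.

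The least fixed point is the union of the ordinal stages $Y_\alpha=\Phi_e(\bigcup_{\beta<\alpha}Y_\beta)$. On each class outside $[\![K_C\varphi]\!]$ that first appears at stage $\alpha$, choose a move witnessing membership in $\mathrm{Pre}_C^F(\bigcup_{\beta<\alpha}Y_\beta)$. This strategy is safe from every state of the least fixed point, and stages decrease along its paths. ∎

**Soundness.** For (Del), suppose its first premise holds at $w$, and $m$ witnesses $w\Vdash\Box_C^F\varphi$. Then $m$ is also a $D$-move. Let $w\sim_Dw'\xrightarrow{m}u$. Since $w\sim_Cw'$, we have $w'\sim_{\overline F}u$ and $u\Vdash K_C\varphi$. The first premise gives $u\Vdash K_D\psi$, and $F\subseteq G$ gives $w'\sim_{\overline G}u$.

Axiom (Vis) holds because, by monotonicity of $v$, every transition of a $C$-move lies in $\sim_{\overline{v(C)}}$. Axiom (Act) uses $\Delta\ne\varnothing$, and (Out) uses the existence of outcomes. Axioms (Int) and (Emp) are immediate, and the epistemic part is standard. Lemma 2 gives (Fix), (Ind) and (Coind). ∎

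The rest of this section and Section 4 apply to both systems. For $\mathbf L_1$, statements about eventualities are vacuous. "MCS" means maximal consistent set.

By (Del) with $D=C$ and $G=F$, if $\vdash K_C\varphi\to K_C\psi$ then $\vdash\Box_C^F\varphi\to\Box_C^F\psi$. Hence $\Box_C^F$ and $f_e$ preserve provable implications, and $\vdash\Box_C^F\varphi\to\Box_C^FK_C\varphi$.

Call $\theta$ **$B$-local** if $\vdash\theta\to K_B\theta$. By S5, the $B$-local formulas are closed under Boolean connectives and provable equivalence. They are also $B'$-local for every $B'\supseteq B$. By (Int) and (Fix), every modal formula with owner contained in $B$ is $B$-local. Write $\Gamma\equiv_B\Gamma'$ if the MCSs $\Gamma,\Gamma'$ contain the same $B$-local formulas.

**Lemma 3.** Let $\Gamma$ be an MCS.

(a) If $K_B\psi\notin\Gamma$, there is $\Gamma'\equiv_B\Gamma$ with $\psi\notin\Gamma'$.

(b) If $\Box_C^H\gamma\in\Gamma$, there is $\Gamma''\equiv_{\overline H}\Gamma$ with $\gamma\in\Gamma''$.

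(c) If $\Box_C^H\gamma\in\Gamma$ and $\Box_D^G\psi\notin\Gamma$, where $C\subseteq D$ and $H\subseteq G$, there are MCSs with $\Gamma\equiv_D\Gamma'\equiv_{\overline H}\Gamma''$, $\gamma\in\Gamma''$ and $K_D\psi\notin\Gamma''$.

*Proof.* (a) As usual, $\{\neg\psi\}\cup\{\theta:K_B\theta\in\Gamma\}$ extends to an MCS $\Gamma'$. It contains every $B$-local member of $\Gamma$. Closure of the $B$-local formulas under negation gives $\Gamma'\equiv_B\Gamma$.

(c) By (Del), $K_DK_{\overline H}(K_C\gamma\to K_D\psi)\notin\Gamma$. Apply (a) twice and use $\vdash K_C\gamma\to\gamma$.

(b) By (Out), part (c) applies with $D=G=\mathcal A$ and $\psi=\bot$. ∎

For an eventuality $e$ with parameters $C,F,\chi,\varphi$ and any formula $\zeta$, define the following $C$-local formulas.

| | $\mathrm{pend}_e$ | $\mathrm{exit}_e(\zeta)$ |
|---|---|---|
| $e$ a $\mathsf U$-formula | $e\wedge\neg K_C\varphi$ | $\mathrm{pend}_e\to\Box_C^F(e\wedge\neg\zeta)$ |
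| $e$ a $\mathsf W$-formula | $\neg e\wedge K_C\chi$ | $\mathrm{pend}_e\to\neg\Box_C^F(e\vee\hat K_C\zeta)$ |

The next lemma is a syntactic substitute for choosing a $\zeta$-state of least rank. It is in the spirit of Kozen's context lemma [6].

**Lemma 4.** If $\zeta$ is consistent, so is $\zeta\wedge\mathrm{exit}_e(\zeta)$.

*Proof.* Assume $\vdash\zeta\to\neg\mathrm{exit}_e(\zeta)$. We show $\vdash\neg\zeta$.

In the $\mathsf U$ case, put $\eta=e\wedge\neg\zeta$. The assumption is $\vdash\zeta\to e\wedge\neg K_C\varphi\wedge\neg\Box_C^F\eta$, so $\vdash f_e(\eta)\to\neg\zeta$. Monotonicity and (Fix) give $\vdash f_e(\eta)\to e$. Thus $\vdash f_e(\eta)\to\eta$, and (Ind) gives $\vdash e\to\neg\zeta$. As $\vdash\zeta\to e$, we get $\vdash\neg\zeta$.

In the $\mathsf W$ case, put $\eta=e\vee\hat K_C\zeta$. The assumption is $\vdash\zeta\to\neg e\wedge K_C\chi\wedge\Box_C^F\eta$. Its consequent is $C$-local, so it also follows from $\hat K_C\zeta$. Hence $\vdash\hat K_C\zeta\to f_e(\eta)$. Monotonicity and (Fix) give $\vdash e\to f_e(\eta)$. By (Coind), $\vdash\eta\to e$, so $\vdash\zeta\to e$. As $\vdash\zeta\to\neg e$, we get $\vdash\neg\zeta$. ∎

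We must also handle operations that the coalition itself cannot notice.

**Lemma 5.**

(a) If $e=\mathsf U_C^F(\chi,\varphi)$ and $C\cap F\cap v(C)=\varnothing$, then $\vdash\neg\mathrm{pend}_e$.

(b) If $e=\mathsf W_D^G(\chi,\varphi)$, $C\subseteq D$, $H\subseteq G$ and $D\cap H=\varnothing$, then $\vdash\Box_C^H\gamma\to\neg\mathrm{pend}_e$.

*Proof.* (a) Let $H=F\cap v(C)$, so $C\subseteq\overline H$. If an MCS $\Gamma$ contains $\Box_C^FK_C\varphi$, then (Vis) and Lemma 3(b) give $\Gamma''\equiv_{\overline H}\Gamma$ containing $K_C\varphi$. Hence $K_C\varphi\in\Gamma$. Therefore $\vdash f_e(K_C\varphi)\to K_C\varphi$, and (Ind) gives $\vdash e\to K_C\varphi$.

(b) The formula $\theta=K_D\chi\wedge\Box_C^H\gamma$ is $D$-local, hence $\overline H$-local. So $\vdash\theta\to K_DK_{\overline H}K_D\theta$, and (Del) gives $\vdash\theta\to\Box_D^G\theta$. Thus $\vdash\theta\to f_e(\theta)$, and (Coind) gives $\vdash\theta\to e$. ∎

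## 4. Building games from blueprints

### Types

A set $\Sigma$ of formulas is **closed** if:

- it contains $\top$ and is closed under subformulas;
- with $\Box_C^F\psi$, it contains $K_C\psi$;
- with an eventuality $e$ with parameters $C,F,\chi,\varphi$, it contains $K_C\chi$, $K_C\varphi$ and $\Box_C^Fe$.

A formula with $n$ subformulas lies in a closed set of size at most $5n+2$.

Fix a closed $\Sigma$, and let $\mathrm{Ev}$ be its set of eventualities. For $t,t'\subseteq\Sigma$, write $t\approx_Bt'$ if they contain the same modal formulas with owner contained in $B$. An eventuality $e$ is **pending in $t$** if $\mathrm{pend}_e$ is true when its two modal constituents are evaluated by membership in $t$.

The **powers** of $t$ are the following tuples $(C,H,g,\tau)$:

- $P_a=(\{a\},v(\{a\}),\top,\varnothing)$, for each agent $a$;
- $(C,F\cap v(C),K_C\psi,\varnothing)$, for each $\Box_C^F\psi\in t$;
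- $(C,F\cap v(C),e,\{e\})$, for each $e=\mathsf U_C^F(\chi,\varphi)$ pending in $t$.

A power describes an operation of $C$ that is unnoticed outside $H$, achieves $g$, and makes progress on the eventualities in $\tau$. Always $H\subseteq v(C)$. If $t\approx_Ct'$, then $t$ and $t'$ have the same powers with first component $C$.

A **prohibition** on a power $(C,H,g,\tau)$ of $t$ is a formula $\beta=\Box_D^G\psi\in\Sigma\setminus t$ with $C\subseteq D$ and $H\subseteq G$. For any $\beta=\Box_D^G\psi\in\Sigma\setminus t$, put $\tau_\beta=\{\psi\}$ if $\psi$ has the form $\mathsf W_D^G(\cdot,\cdot)$, with the same indices, and is pending in $t$. Otherwise put $\tau_\beta=\varnothing$. The set $t$ will be clear from context.

Call $t\subseteq\Sigma$ a **type** if:

- **(T1)** Membership in $t$ respects $\neg$ and $\to$ on $\Sigma$; $K_C\psi\in t$ implies $\psi\in t$; and $t$ contains no $\Box_\varnothing^F\psi$.
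- **(T2)** For $e\in\mathrm{Ev}$ with parameters $C,F,\chi,\varphi$, we have $e\in t$ iff $K_C\varphi\in t$ or both $K_C\chi,\Box_C^Fe\in t$.
- **(T3)** If $(C,H,g,\tau)$ is a power of $t$, and $e\in\tau$ or $e\in\tau_\beta$ for a prohibition $\beta$ on it, then $o(e)\cap H\ne\varnothing$.

**Lemma 6.** For every MCS $\Gamma$, the set $\Gamma\cap\Sigma$ is a type, and $\Box_C^Hg\in\Gamma$ for each of its powers $(C,H,g,\tau)$.

*Proof.* For the three kinds of power, the second claim follows respectively from (Act), from $\vdash\Box_C^F\psi\to\Box_C^FK_C\psi$, and from (Fix), each followed by (Vis). Conditions (T1) and (T2) follow directly from the axioms. Condition (T3) follows from the second claim and Lemma 5. ∎

We call $\Gamma\cap\Sigma$ the *type of* $\Gamma$. If $\Gamma\equiv_B\Gamma'$, their types are $\approx_B$-related.

### Blueprints

Fix an integer $N\ge0$. A *configuration* is a pair $s=(t_s,r_s)$ of a type and a rank function $r_s:\mathrm{Ev}\to\{0,\dots,N\}$. Write

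- $s\approx_Bs'$ if $t_s\approx_Bt_{s'}$ and $r_s(e)=r_{s'}(e)$ whenever $o(e)\subseteq B$;
- $s'<_\tau s$ if $r_{s'}(e)<r_s(e)$ for all $e\in\tau$.

A **blueprint** is a nonempty set $S$ of configurations such that, for all $s\in S$:

- **(B1)** $s\approx_\varnothing s'$ for all $s'\in S$.
- **(B2)** If $K_B\psi\in\Sigma\setminus t_s$, some $s'\in S$ satisfies $s\approx_Bs'$ and $\psi\notin t_{s'}$.
- **(B3)** For each power $(C,H,g,\tau)$ of $t_s$, some $s''\in S$ satisfies $s\approx_{\overline H}s''$, $g\in t_{s''}$ and $s''<_\tau s$.
- **(B4)** For each such power and each prohibition $\beta=\Box_D^G\psi$ on it, some $s',s''\in S$ satisfy
$$s\approx_Ds'\approx_{\overline H}s'',\qquad g\in t_{s''},\qquad K_D\psi\notin t_{s''},\qquad s''<_{\tau\cup\tau_\beta}s .$$

**Lemma 7 (realization).** For every blueprint $S$ there are a $v$-game and a surjection $\rho:\Omega\to S$ such that, for all $\psi\in\Sigma$,
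$$w\Vdash\psi\iff\psi\in t_{\rho(w)}.$$
If $\Sigma$ and $\mathcal A$ are finite, then $|\Omega|\le(N+2)^{5|\Sigma||\mathcal A|}$ and $|\Delta|\le|\mathcal A|+|\Sigma|$.

*Proof.* **States.** Introduce a *register* for the truth value, 0 or 1, of each modal formula in $\Sigma$, and another for the rank of each eventuality. A register has the same owner as its formula. Discard the registers with empty owner; by (B1) they are constant on $S$. A configuration $s$ gives each register $x$ a value $x(s)$, which we view in $\mathbb Z/(N+2)$.

A state $w$ consists of:

- a configuration $\rho(w)\in S$;
- for each register $x$, *shares* $z_{x,a}\in\mathbb Z/(N+2)$ for $a\in o(x)$, finitely many of them nonzero, with $\sum_a z_{x,a}=x(\rho(w))$;
- a bit $b_a$ for each agent $a$.

Let $\Omega$ consist of all such states. The map $\rho$ is onto. In the finite case there are at most $(N+2)^{2|\Sigma|}$ configurations and $2|\Sigma|$ registers, which gives the bound on $|\Omega|$.

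Put $w\sim_aw'$ iff $a$ has the same shares and the same bit in both states. Then:

- **(S1)** If $w\sim_Bw'$, then $\rho(w)\approx_B\rho(w')$.
- **(S2)** If $\rho(w)\approx_Bs'\in S$, there is $w'\sim_Bw$ with $\rho(w')=s'$.

For (S1), $B$ sees all shares of every register whose owner is contained in $B$. For (S2), a register $x$ whose value must change has $o(x)\not\subseteq B$. Correct its sum by changing the share of one agent in $o(x)\setminus B$.

Write $t_w,r_w$ for the components of $\rho(w)$, and put $\|\psi\|=\{w:\psi\in t_w\}$. Interpret each variable $p$ by $\|p\|$.

**Operations.** Let $\Delta$ be the set of all powers of types occurring in $S$. It is nonempty and satisfies the stated bound. For $P=(C,H,g,\tau)$, call $(E,P)$ *proper at $w$* if $E=C$ and $P$ is a power of $t_w$. The outcomes of $(E,P)$ at $w$ are:

- if it is proper, all $u\sim_{\overline H}w$ with $g\in t_u$ and $\rho(u)<_\tau\rho(w)$;
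- otherwise, all $u\sim_{\overline{v(E)}}w$.

Outcomes exist by (B3) and (S2) in the first case, and by reflexivity in the second. Since $H\subseteq v(C)$, we have a $v$-game. By (S1), properness of $(E,P)$ is constant on each $\sim_E$-class.

We prove three claims about formulas in $\Sigma$.

*Claim 1.* $K_B\psi\in t_w$ iff $[w]_B\subseteq\|\psi\|$.

The forward direction follows from (S1) and (T1), and the converse from (B2) and (S2).

*Claim 2.* If $\Box_D^G\psi\in t_w$, then $w\in\mathrm{Pre}_D^G(\|\psi\|)$.

Let $P=(D,G\cap v(D),K_D\psi,\varnothing)$. By (T1), $(D,P)$ is a $D$-move. It is proper throughout $[w]_D$. Its transitions from that class lie in $\sim_{\overline G}$ and end in $\|K_D\psi\|$. Apply Claim 1.

*Claim 3.* Let $\beta=\Box_D^G\psi\notin t_w$. For every $D$-move $m$, there are $w',u$ with $w\sim_Dw'\xrightarrow{m}u$ such that either

- $w'\not\sim_{\overline G}u$, or
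- some $u'\sim_Du$ satisfies $\psi\notin t_{u'}$ and $\rho(u')<_{\tau_\beta}\rho(w)$.

Let $m=(E,P)$. If $m$ is improper at $w$, it is improper throughout $[w]_D$. Choose $a\in E$. The $D$-move $(\{a\},P_a)$ is proper everywhere. Since $v(\{a\})\subseteq v(E)$, its outcomes at any state of $[w]_D$ are also outcomes of $m$. It therefore suffices to treat proper $m$.

So let $P=(C,H,g,\tau)$ be a power of $t_w$, with $C=E\subseteq D$.

If there is $a\in H\setminus G$, take an outcome at $w$ and set its bit $b_a$ to differ from that of $w$. The resulting state $u$ is still an outcome, and $w\not\sim_{\overline G}u$.

Otherwise $\beta$ is a prohibition on $P$. Take $s',s''$ from (B4) for $s=\rho(w)$. By (S2), choose $w\sim_Dw'\sim_{\overline H}u$ with $\rho(w')=s'$ and $\rho(u)=s''$. Members of $\tau$ have owner $C\subseteq D$, so they have the same rank in $s$ and $s'$. Hence $s''<_\tau s'$, and $w'\xrightarrow{m}u$. Since $K_D\psi\notin t_u$, Claim 1 gives $u'\sim_Du$ with $\psi\notin t_{u'}$. Members of $\tau_\beta$ have owner $D$, so their ranks at $u$ and $u'$ agree. This proves Claim 3.

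Claims 2 and 3 give
$$\|\Box_D^G\psi\|=\mathrm{Pre}_D^G(\|\psi\|)\qquad\text{for all }\Box_D^G\psi\in\Sigma.\tag{1}$$

**Truth.** We prove $[\![\psi]\!]=\|\psi\|$ by induction on $\psi\in\Sigma$. Condition (T1), Claim 1 and (1) settle all cases except that of an eventuality $e$, say with parameters $C,F,\chi,\varphi$. By the induction hypothesis for $\chi$ and $\varphi$, Claim 1, (1) and (T2), the set $\|e\|$ is a fixed point of $\Phi_e$.

Suppose $e$ is a $\mathsf U$-formula. Lemma 2 gives $[\![e]\!]\subseteq\|e\|$. We show that $w\in\|e\|$ implies $w\in[\![e]\!]$ by induction on $r_w(e)$. This is clear if $K_C\varphi\in t_w$. Otherwise $e$ is pending, and $K_C\chi\in t_w$ by (T2). The move of $C$ given by the power $(C,F\cap v(C),e,\{e\})$ is proper throughout $[w]_C$, and its transitions from that class lie in $\sim_{\overline F}$. Each outcome $u$ has $e\in t_u$ and $r_u(e)<r_w(e)$. By (S1), so does every state in $[u]_C$. By induction, $[u]_C\subseteq[\![e]\!]$. Hence $w\in\Phi_e([\![e]\!])=[\![e]\!]$.

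Suppose $e$ is a $\mathsf W$-formula. Lemma 2 gives $\|e\|\subseteq[\![e]\!]$. We show that $w\notin\|e\|$ implies $w\notin[\![e]\!]$ by induction on $r_w(e)$. By (T2), $K_C\varphi\notin t_w$, so the claim is clear if $K_C\chi\notin t_w$. Otherwise $e$ is pending, $\beta=\Box_C^Fe\notin t_w$, and $\tau_\beta=\{e\}$. Claim 3 and the induction hypothesis give $w\notin\mathrm{Pre}_C^F([\![e]\!])$. Hence $w\notin\Phi_e([\![e]\!])=[\![e]\!]$. ∎

**Proof of Theorem 1(a).** Work in $\mathbf L_1$, with $\Sigma=\mathcal L_1$, $\mathrm{Ev}=\varnothing$ and $N=0$. If $X\nvdash\varphi$, extend $X\cup\{\neg\varphi\}$ to an MCS $\Gamma_0$. Each relation $\equiv_B$ is contained in $\equiv_\varnothing$. So, by Lemmas 3 and 6, the MCSs $\Gamma\equiv_\varnothing\Gamma_0$ form a blueprint. Lemma 7 gives a state satisfying $\Gamma_0$. ∎

## 5. Finding bounded ranks

Now work in $\mathbf L$ and let $\Sigma$ be finite. The set of agents may still be infinite.

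We use the standard theory of Streett games, whose use for satisfiability problems follows [7]. Two players, Eve and Adam, move a token on a finite graph with $k$ designated pairs $(R_i,G_i)$ of vertex sets. Eve wins an infinite play if, for each $i$, visiting $R_i$ infinitely often implies visiting $G_i$ infinitely often.

**Fact** ([7–10]). From each vertex of a finite Streett game, either Adam has a positional winning strategy, or Eve has a winning strategy with $2^{O(k\log(k+1))}$ memory states. For a graph with $q$ vertices, the winner can be computed in time $(kq)^{O(k)}$.

### The rank game

For types $t,t'$, a coalition $B$ and $T\subseteq\mathrm{Ev}$, let $\langle t,B,T,t'\rangle$ denote the labelled **edge** $(t,I,T,t')$, where $I=\{e\in\mathrm{Ev}:o(e)\subseteq B\}$. This edge **keeps** the members of $I$, **ticks** the members of $T$, and **resets** all other eventualities.

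A round starts at a type $t$. Adam chooses a *demand*, and Eve chooses an *answer*, which is a list of one or two edges. Adam then selects an edge of the answer, and the next round starts at its target. The demands and their answers mirror (B2)–(B4).

1. The demand is a formula $K_B\psi\in\Sigma\setminus t$. An answer is an edge $\langle t,B,\varnothing,t'\rangle$ with $t\approx_Bt'$ and $\psi\notin t'$.
2. The demand is a power $(C,H,g,\tau)$ of $t$. An answer is an edge $\langle t,\overline H,\tau,t''\rangle$ with $t\approx_{\overline H}t''$ and $g\in t''$.
3. The demand is such a power together with a prohibition $\beta=\Box_D^G\psi$ on it. An answer is a pair
$$\langle t,D,\varnothing,t'\rangle,\qquad\langle t,D\setminus H,\tau\cup\tau_\beta,t''\rangle$$
with $t\approx_Dt'\approx_{\overline H}t''$, $g\in t''$ and $K_D\psi\notin t''$.

By (T3), no edge of an answer both keeps and ticks an eventuality. Adam always has a demand, because of the powers $P_a$. Eve loses if she cannot answer. She wins an infinite play iff every eventuality that is ticked infinitely often is also reset infinitely often.

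Identify demands at $t$ that have the same set of answers. Take types, demands, answers and edges as vertices, and add a losing sink for Eve. This gives a finite Streett game with $|\mathrm{Ev}|+1$ pairs, even if $\mathcal A$ is infinite.

**Lemma 8.** If Eve wins from $t_0$, then $t_0$ occurs in a blueprint with $N=2^{O(|\Sigma|\log|\Sigma|)}$.

*Proof.* Fix a winning strategy with $\mu$ memory states, as in the Fact, and put $N=2^{|\Sigma|}\mu$.

In a play from $t_0$ following this strategy, no $e$ is ticked $N+1$ times without an intervening reset. Otherwise two of those ticking rounds would begin with the same type and memory state. Adam could repeat the segment between them forever, ticking $e$ infinitely often and never resetting it again.

Run a counter $r(e)$ for each $e$ along such a play. Start it at $N$, leave it unchanged when $e$ is kept, subtract one when $e$ is ticked, and restore it to $N$ when $e$ is reset. The counters stay in $\{0,\dots,N\}$. Let $S$ consist of all pairs $(t,r)$ occurring at the start of a round in such a play.

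Every edge of an answer joins $\approx_\varnothing$-related types and keeps all eventualities with empty owner. This gives (B1).

Given $s\in S$, fix a finite play producing it, and let Adam make any demand. For demands of the first two kinds, following Eve's answer gives the configuration required by (B2) or (B3).

For the third kind, let $s',s''\in S$ result from the two edges of her answer. Then $s\approx_Ds'$ and $s''<_{\tau\cup\tau_\beta}s$, and the conditions on types hold. It remains to check that $r_{s'}(e)=r_{s''}(e)$ when $o(e)\subseteq\overline H$. By (T3), neither edge ticks $e$. If $o(e)\subseteq D$, both edges keep $e$. Otherwise both reset it. This proves (B4). ∎

The next lemma is the core of the completeness proof.

**Lemma 9.** Eve wins from the type of every MCS.

*Proof.* Suppose she does not win from the type $t_0$ of some MCS. Fix a positional strategy with which Adam wins from $t_0$. Let $\mathbb G$ be the graph of the types and edges traversed in plays from $t_0$ following it. By positionality, every infinite path in $\mathbb G$ from $t_0$ comes from such a play. Since any closed walk can be reached and then repeated forever, we obtain:

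$(*)$ Every nonempty closed walk in $\mathbb G$ ticks some eventuality that it never resets.

For a type $t$, let $\hat t=\bigwedge_{\psi\in t}\psi\wedge\bigwedge_{\psi\in\Sigma\setminus t}\neg\psi$.

A **step** from an MCS $\Gamma$ to an MCS $\Gamma'$ is an edge of $\mathbb G$ from the type of $\Gamma$ to the type of $\Gamma'$ such that $\Gamma\equiv_{o(e)}\Gamma'$ for every $e$ that the edge keeps.

Consider a consistent formula $\zeta$, a set $J\subseteq\mathrm{Ev}$, and formulas $(\zeta_e)_{e\in J}$. Call a step to $\Gamma'$ **guarded** if $\zeta_e\notin\Gamma'$ for every $e\in J$ that it ticks. Call these data a **trap** if:

- **(I1)** Every MCS containing $\zeta$ has its type in $\mathbb G$ and contains $\mathrm{exit}_e(\zeta_e)$ for all $e\in J$.
- **(I2)** Every guarded step from an MCS containing $\zeta$ ticks no member of $J$ and ends in an MCS containing $\zeta$.

Taking $J=\varnothing$ and $\zeta=\bigvee_{t\in\mathbb G}\hat t$ gives a trap; this formula is consistent because $\hat t_0$ is. We show that every trap yields a trap with strictly larger $J$. This contradicts the finiteness of $\mathrm{Ev}$. Fix a trap.

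*Claim.* Every MCS $\Gamma$ containing $\zeta$ has a guarded step.

Consider Adam's demand at the type of $\Gamma$. If it is of the first kind, Lemma 3(a) supplies an answer and a step without ticks.

Otherwise the demand involves a power $(C,H,g,\tau)$. Define
$$\gamma=\begin{cases}e\wedge\neg\zeta_e&\text{if }\tau=\{e\}\subseteq J,\\ g&\text{otherwise.}\end{cases}$$
Then $\vdash\gamma\to g$ and $\Box_C^H\gamma\in\Gamma$. In the first case, the latter follows from (I1) and (Vis), since $e$ is pending. In the second it is Lemma 6.

If the demand includes a prohibition $\beta=\Box_D^G\psi$, also define
$$\psi^+=\begin{cases}e'\vee\hat K_D\zeta_{e'}&\text{if }\tau_\beta=\{e'\}\subseteq J,\\ \psi&\text{otherwise.}\end{cases}$$
Then $\vdash\psi\to\psi^+$ and $\Box_D^G\psi^+\notin\Gamma$. In the first case, the latter follows from (I1), since $e'$ is pending.

For a demand of the second kind, apply Lemma 3(b) to $\gamma$, obtaining $\Gamma''$. For the third kind, apply Lemma 3(c) to $\gamma$ and $\psi^+$, obtaining $\Gamma'$ and $\Gamma''$; then $\Gamma\equiv_D\Gamma'$ and $\Gamma\equiv_{D\setminus H}\Gamma''$. In either case the types of these MCSs form a legal answer. The edge that Adam selects from it lies in $\mathbb G$ and is a step to the corresponding MCS.

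The step to $\Gamma'$ has no ticks, so consider the step to $\Gamma''$. If $e\in\tau\cap J$, then $\gamma\in\Gamma''$ gives $\zeta_e\notin\Gamma''$. If $e'\in\tau_\beta\cap J$, then $\psi^+$ is $D$-local. So $K_D\psi^+\notin\Gamma''$ gives $\psi^+\notin\Gamma''$, and hence $\zeta_{e'}\notin\Gamma''$. The selected step is therefore guarded, proving the claim.

Form a finite graph whose vertices are the types of MCSs containing $\zeta$, and whose edges are those used by guarded steps from such MCSs. By (I2), the targets of these edges are again vertices. By the claim, every vertex has an outgoing edge.

Choose a strongly connected component $Z$ that no edge leaves. There is a nonempty closed walk in $Z$ using all its edges. By $(*)$, some eventuality $e$ is ticked by an edge of $Z$ and reset by none. By (I2), $e\notin J$. Define
$$\zeta_e=\zeta\wedge\bigvee_{t\in Z}\hat t,\qquad\zeta'=\zeta_e\wedge\mathrm{exit}_e(\zeta_e),\qquad J'=J\cup\{e\}.$$
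The formula $\zeta_e$ is consistent by the choice of vertices, so $\zeta'$ is consistent by Lemma 4. Condition (I1) for the new data is immediate.

For (I2), take a step from $\Gamma\ni\zeta'$ to $\Gamma'$ that is guarded for the new data. It is also guarded for the old data. So it ticks no member of $J$, it uses an edge of $Z$, and $\zeta\in\Gamma'$. Consequently $\zeta_e\in\Gamma'$.

Being guarded for the new data, the step therefore does not tick $e$. It does not reset $e$ either, so it keeps $e$. Thus $\Gamma\equiv_{o(e)}\Gamma'$, and the $o(e)$-local formula $\mathrm{exit}_e(\zeta_e)$ belongs to $\Gamma'$. Hence $\zeta'\in\Gamma'$, and the new data form a trap. ∎

## 6. Proof of Theorem 1(b)–(d)

Let $\varphi$ have $n$ subformulas, and let $\Sigma$ be the least closed set containing it, so $|\Sigma|\le5n+2$. The following are equivalent:

1. $\varphi$ is satisfiable in a $v$-game.
2. $\varphi$ is $\mathbf L$-consistent.
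3. Eve wins the rank game from some type containing $\varphi$.

Indeed, soundness gives $1\Rightarrow2$, Lemma 9 gives $2\Rightarrow3$, and Lemmas 8 and 7 give $3\Rightarrow1$. This proves **(b)**.

Substituting $N=2^{O(n\log n)}$ into Lemma 7 gives the general bound in **(c)**. If $\varphi\in\mathcal L_1$, there are no ranks, so we may take $N=0$, which gives the second bound.

For the upper bound in **(d)**, we test condition 3. There are $2^{O(n)}$ types, $O((|\mathcal A|+n)n)$ demands at each type, and $2^{O(n)}$ answers to each demand. All of these can be listed directly from their definitions. There are $O(n)$ Streett pairs. By the Fact, for fixed $\mathcal A$ and $v$ the game can be built and solved in time $2^{O(n^2)}$.

For the lower bound, we use the known EXPTIME-hardness of satisfiability for the basic modal logic with one box $[R]$ and the universal modality $[\forall]$, over all Kripke models [11]. Choose distinct agents $a,b$ and a fresh variable $q$. Define a linear-size translation that fixes variables, commutes with Boolean connectives, and satisfies
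$$([R]\psi)^*=K_a(\neg q\to K_b(q\to\psi^*)),\qquad([\forall]\psi)^*=K_\varnothing(q\to\psi^*).$$

Given a game, form a Kripke model on its $q$-states by setting $xRy$ iff $x\sim_az\sim_by$ for some state $z$ falsifying $q$. By induction, $\psi$ holds at $x$ in this Kripke model iff $\psi^*$ holds at $x$ in the game.

Every Kripke model arises in this way from a $v$-game. Take its points and its edges as states, with $q$ true exactly at the points. An $a$-class is a point together with its outgoing edges, and a $b$-class is a point together with its incoming edges. Give the other agents the universal relation, and use one operation that never changes the state.

Thus $\psi$ is satisfiable iff $q\wedge\psi^*$ is. The latter formula uses only knowledge modalities, so it belongs to all three languages in (d). ∎

## 7. Limits of the theorem

In this section all games are clandestine. For a fixed agent $a$, abbreviate $\Box_{\{a\}}^{\{a\}}$ by $\Box$, and $\mathsf U_{\{a\}}^{\{a\}}(\top,\varphi)$ by $\Box^*\varphi$.

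**Proposition 10.** The language $\mathcal L$ is not compact. Hence it has no sound and strongly complete finitary proof system, and $\Box^*q$ is not equivalent to any formula of $\mathcal L_1$.

*Proof.* Consider
$$X=\{p_0,\Box^*q\}\cup\{K_\varnothing(p_i\to\neg q\wedge\neg\Box\neg p_{i+1}):i\ge0\}.$$
Suppose $X$ holds at $w$, and let $\sigma$ witness $\Box^*q$. At a reachable class containing a $p_i$-state, $\sigma$ cannot stop. Its move is unnoticed outside $\{a\}$, so $\neg\Box\neg p_{i+1}$ gives a successor class containing a $p_{i+1}$-state. This produces an infinite path, a contradiction.

The part of $X$ with $i<m$ holds at state $0$ of the following game. The states are $0,\dots,m$, with $p_i$ true exactly at $i$ and $q$ exactly at $m$. Agent $a$ distinguishes all states, and the others distinguish none. The only operation sends $i$ to $\min(i+1,m)$ when performed by $\{a\}$, and otherwise changes nothing.

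So $X$ is finitely satisfiable but unsatisfiable. The undefinability claim follows because $\mathcal L_1$ is compact by Theorem 1(a). ∎

**Proposition 11.** If $\mathcal A$ is infinite, even the logic of [1] lacks the finite model property.

*Proof.* The formula $K_{\mathcal A}p\wedge\neg\Box_{\mathcal A}^{\mathcal A}p$ is satisfiable. Take the states $\{0,1\}^{\mathcal A}$, let each agent see its own coordinate, and make $p$ true at exactly one state. Use one operation which, when performed by $E$, changes the coordinates in $E$ arbitrarily.

In a game with finitely many states, two distinct agents $a,b$ have the same indistinguishability relation. Then $\sim_{\overline{\{a\}}}$ equals $\sim_{\mathcal A}$, so every operation of $\{a\}$ preserves $K_{\mathcal A}p$. The formula is therefore false everywhere. ∎

Finally, the multi-step logic cannot be obtained by reinterpreting the axioms of [1].

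**Proposition 12.** The Coalition–Informant–Adversary axiom fails for multi-step operations, already with two agents.

*Proof.* Take states $0,1,1',2,2'$. Agent $a$ confuses only $1$ and $1'$. The classes of agent $b$ are $\{0,1,2\}$ and $\{1',2'\}$. There is one operation. Performed by $\{a\}$, it sends $0\mapsto1$, $1\mapsto2$ and $1'\mapsto2'$. Performed by $\{b\}$, it sends $1\mapsto1'$. In all other cases it leaves the state unchanged. Let $p$ hold exactly at $2,2'$, and $q$ exactly at $2$.

At state $0$, both $K_aK_b(K_ap\to K_aq)$ and $\Box^*p$ hold. But $\Box^*q$ fails. A witnessing strategy must act at $\{0\}$ and at $\{1,1'\}$, so it can reach $\{2'\}$, from which $q$ is unreachable. ∎
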